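\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand\leqs{\leqslant}
\newcommand\geqs{\geqslant}
\newcommand\R{\mathbb{R}}
\newcommand\A{\mathcal{A}}
\newcommand\Id{\mathrm{Id}}
\newcommand\tr{\operatorname{tr}}

\title{The Hessian Hardy-Sobolev Inequality by Polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the Hessian Hardy-Sobolev inequality of He and Ke, including its best constant and extremal functions. The main observation is that the least Hessian energy of an admissible function below an obstacle does not increase when the obstacle is polarized. The proof needs no gradient flow, no solvability theorem for Hessian equations and no moving planes, and it applies to every open set.
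\end{abstract}

\section{Introduction}
Let $\sigma_j$ be the $j$-th elementary symmetric polynomial in $n$ variables, and let $\lambda(A)$ be the vector of eigenvalues of a symmetric matrix $A$. The $k$-Hessian operator and the G\aa rding cone are
\begin{align*}
S_k(D^2u)=\sigma_k(\lambda(D^2u)),\qquad
\Gamma_k=\{\sigma_1>0,\ldots,\sigma_k>0\}\subset\R^n.
\end{align*}
For an open set $\Omega\subset\R^n$, we write $\Phi_0^k(\Omega)$ for the class of $u\in C^2(\Omega)$ such that $\lambda(D^2u)\in\overline{\Gamma}_k$ and $\{|u|\geqs\delta\}$ is a compact subset of $\Omega$ for each $\delta>0$. The last condition says that $u$ vanishes on $\partial\Omega$ and at infinity. Such functions are subharmonic, hence nonpositive. Put
\begin{gather*}
I_k(u)=\int_\Omega(-u)S_k(D^2u)\,dx,\qquad
\Vert u\Vert_{\Phi_0^k(\Omega)}=I_k(u)^{1/(k+1)},\\
\Vert u\Vert_{L^p(\Omega;|x|^{2sk})}=\left(\int_\Omega|x|^{2sk}|u|^p\,dx\right)^{1/p}.
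\end{gather*}

Wang \cite{Wang94} established the sharp Sobolev inequality for $I_k$. He and Ke \cite[Theorem 1.1]{HK} extended it to singular weights, on smooth $(k-1)$-convex domains containing the origin. We prove their theorem in the following form, with no assumption on the domain.

\begin{thm}[Hessian Hardy-Sobolev inequality]\label{main}
Let $n>2k$, $-1\leqs s\leqs0$ and
\begin{align*}
k^*=\frac{(k+1)(n+2sk)}{n-2k}.
\end{align*}
There is a constant $C=C(n,k,s)$ such that, for every open set $\Omega\subset\R^n$ and every $u\in\Phi_0^k(\Omega)$,
\begin{align}
\Vert u\Vert_{L^{k^*}(\Omega;|x|^{2sk})}\leqs C\Vert u\Vert_{\Phi_0^k(\Omega)}.
\label{HS}
\end{align}
When $-1<s\leqs0$, the least such $C$ is attained on $\Omega=\R^n$ by
\begin{align}
U(x)=-\big(\lambda+|x|^{2(s+1)}\big)^{-\frac{n-2k}{2k(s+1)}}
\label{U}
\end{align}
for every $\lambda>0$.
\end{thm}

For $s<0$ the function $U$ is not $C^2$ at the origin, and $I_k(U)$ means the integral over $\R^n\setminus\{0\}$. We will check that the same constant is also optimal among smooth functions.

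The proofs in \cite{Wang94,HK} truncate the functional and run a parabolic Hessian flow. Third-order estimates, uniform in time, produce a smooth critical point, and on a ball this critical point is radial by the method of moving planes. A second argument, which uses the flow again together with the elliptic Dirichlet problem, passes from balls to other domains. There are two other approaches. Verbitsky \cite{Verbitsky} obtains weighted inequalities from duality and Wolff potential estimates, but these do not give the best constant in \eqref{HS}. Symmetrization by quermassintegrals \cite{Tso,Trudinger} depends on Alexandrov-Fenchel inequalities for the sublevel sets of $u$, and has given \eqref{HS} under additional hypotheses on those sets; see the discussion in \cite{HK}.

We also reduce to radial functions, but by polarization, that is, by sorting the values of a function at pairs of mirror points. Polarization destroys admissibility. We therefore apply it to an obstacle $\phi$, and follow the least energy $E(\phi)$ of an admissible function below $\phi$. A single estimate, Lemma \ref{push}, bounds the growth of $E$ when the obstacle is lowered. It shows that polarization does not increase $E$, and it also transfers the problem from $\Omega$ to $\R^n$. All obstacles equal $|x|^2/2$ outside a compact set, so no boundary estimates arise. Besides textbook analysis, we quote only the basic properties (P1), (P2) of $S_k$ listed below and the one-dimensional inequalities of Hardy and Bliss.

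Several ideas are borrowed. The convexity of the Hessian energy is due to Wang \cite{Wang94}, and the treatment of radial functions by Bliss's inequality follows \cite{GY,HK}. The compactness argument leading from polarization to radial symmetry is that of Baernstein and Taylor \cite{BaT}; see also \cite{BS}. Our use of envelopes comes from pluripotential theory: the second-difference argument from Bedford and Taylor \cite{BeT}, and the derivative of the energy of an envelope from Berman and Boucksom \cite{BB} (see \cite{Lu} for complex Hessian equations). The polarization inequality, Lemma \ref{polar}, appears to be new. Its proof was suggested by the comparisons between maxima and envelopes of minima in \cite{Darvas,DDL}.

Section 2 introduces $E$ and proves Lemma \ref{push}. Section 3 contains the proof of Theorem \ref{main}.

\section{Preliminaries}
Let $\Gamma$ be the set of symmetric matrices $A$ with $\lambda(A)\in\overline\Gamma_k$, and let $S_k^{ij}=\partial S_k/\partial A_{ij}$. We sum over repeated indices, and integrals in $x$ are over $\R^n$ unless indicated otherwise. The following facts are classical \cite{CNS,Wang09}.
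\begin{itemize}
\item[(P1)] $\Gamma$ is a closed convex cone containing the positive semidefinite matrices. If $A\in\Gamma$, then $\tr A\geqs0$, $S_k(A)\geqs0$ and $(S_k^{ij}(A))\geqs0$. If moreover $S_k(A)>0$, then $A$ is an interior point of $\Gamma$.
\item[(P2)] $\partial_jS_k^{ij}(D^2v)=0$ for smooth $v$. By mollification, this holds in the sense of distributions for $v\in C^{1,1}_{loc}$.
\end{itemize}
An immediate consequence of (P1) is
\begin{align}
A\in\Gamma,\quad B\geqs A\qquad\Longrightarrow\qquad B\in\Gamma,\quad S_k(B)\geqs S_k(A).
\label{mono}
\end{align}

Let $\rho(x)=|x|^2/2$. An \emph{obstacle} is a function in $\rho+C_c(\R^n)$. We work with the convex set
\begin{align*}
\A=\{v\in\rho+C_c^{1,1}(\R^n): D^2v\in\Gamma\text{ a.e.}\}
\end{align*}
and the energy
\begin{align*}
J(\rho+f)=\int_0^1\!\!\int(-f)\,S_k(\Id+tD^2f)\,dx\,dt,\qquad f\in C_c^{1,1}(\R^n).
\end{align*}

\begin{lemma}\label{energy}
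The functional $J$ is convex on $\A$, and for $v,w\in\A$,
\begin{align}
J(v)-J(w)&=\int_0^1\!\!\int(w-v)\,S_k\big((1-t)D^2w+tD^2v\big)\,dx\,dt \label{path}\\
&\geqs\int(w-v)\,S_k(D^2w)\,dx. \label{tangent}
\end{align}
\end{lemma}

\begin{proof}
Let $f,g\in C_c^{1,1}(\R^n)$. With $S_k^{ij}$ evaluated at $\Id+tD^2f$, (P2) gives
$\int fS_k^{ij}g_{ij}\,dx=-\int S_k^{ij}f_ig_j\,dx=\int gS_k^{ij}f_{ij}\,dx$. Hence the derivative of $J$ at $\rho+f$ in the direction $g$ is
\begin{align*}
-\int g\int_0^1\partial_t\big[tS_k(\Id+tD^2f)\big]\,dt\,dx=-\int g\,S_k(\Id+D^2f)\,dx.
\end{align*}
Taking $g=v-w$ and integrating along $w+tg$, we get \eqref{path}. For $0\leqs t\leqs1$ we also have
\begin{align*}
\frac{d^2}{dt^2}J(w+tg)=\int S_k^{ij}(D^2w+tD^2g)\,g_ig_j\,dx\geqs0,
\end{align*}
which gives convexity and \eqref{tangent}.
\end{proof}

The energy of an obstacle $\phi$ is defined by
\begin{align*}
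E(\phi)=\inf\{J(v):v\in\A,\ v\leqs\phi\}.
\end{align*}
To see that competitors exist, fix $0\leqs\zeta\in C_c^\infty(\R^n)$ with $\zeta(0)>0$ and $D^2\zeta\leqs\Id$. The convex functions $\beta_R=\rho-R^2\zeta(\cdot/R)$ belong to $\A$, lie below $\rho$, and tend to $-\infty$ locally uniformly as $R\to\infty$. Thus $\beta_R\leqs\phi$ for large $R$. Also $E(\phi)\geqs\binom nk\int(\rho-\phi)\,dx$, by \eqref{tangent} with $w=\rho$. So $E$ is finite, and it is convex because $J$ is.

Consider $f\mapsto E(\rho+f)$ on the space of continuous functions vanishing outside a fixed ball, with the supremum norm. The competitors $\beta_R$ show that this convex function is bounded above on bounded sets. It is therefore \emph{continuous}.

\begin{lemma}\label{envelope}
For every $\phi\in\rho+C_c^{1,1}(\R^n)$ there is $w\in\A$ such that $w\leqs\phi$ and $S_k(D^2w)=0$ a.e.\ on $\{w<\phi\}$.
\end{lemma}

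\begin{proof}
By (P1), the dual cone of $\Gamma$ contains $\Id$ and consists of positive semidefinite matrices. Its positive definite elements thus form a dense subset $\mathcal P$, and
\begin{align*}
\Gamma=\{A:\tr(PA)\geqs0\text{ for all }P\in\mathcal P\}.
\end{align*}
Call a continuous function $v$ \emph{$k$-convex} if $\tr(PD^2v)\geqs0$ in the sense of distributions for all $P\in\mathcal P$ (compare \cite{TW}). Each of these operators is the Laplacian in suitable linear coordinates. Hence $k$-convexity is a local property, preserved by maxima, convex combinations and locally uniform limits. For $v\in C^{1,1}_{loc}$ it means that $D^2v\in\Gamma$ a.e.

Let $\mathcal F$ be the family of $k$-convex functions $v\leqs\phi$ on $\R^n$, and let $w$ be its pointwise supremum. Since $\beta_R\leqs w\leqs\phi$ for large $R$, the function $w$ is locally bounded and equals $\rho$ outside a compact set. Choose $K>0$ with $D^2\phi\leqs2K\,\Id$. For $v_1,v_2\in\mathcal F$ and $y\in\R^n$, the function
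\begin{align*}
\tfrac12\big(v_1(\cdot+y)+v_2(\cdot-y)\big)-K|y|^2
\end{align*}
belongs to $\mathcal F$. It follows that $w(x+y)+w(x-y)\leqs2w(x)+2K|y|^2$. So $w-K|x|^2$ is midpoint concave and locally bounded, hence concave and continuous. As $\mathcal F$ is closed under maxima, Dini's theorem shows that $w$ is a locally uniform limit of members of $\mathcal F$, and so $w\in\mathcal F$. The distributional inequalities $D^2w\leqs2K\,\Id$ and $\Delta w\geqs0$ now give $D^2w\geqs-2(n-1)K\,\Id$. Therefore $w\in\A$.

At almost every point $x_0$, the function $w$ has a second-order Taylor polynomial $q$, with $D^2q=D^2w(x_0)\in\Gamma$. Suppose that $w(x_0)<\phi(x_0)$ and $S_k(D^2q)>0$. By (P1), we can fix $\eta>0$ so small that the polynomials
\begin{align*}
q_r(x)=q(x)+\eta\big(r^2/2-|x-x_0|^2\big)
\end{align*}
are $k$-convex. For small $r$ we have $q_r<\phi$ in $B_r(x_0)$ and $q_r<w$ on $\partial B_r(x_0)$. Replacing $w$ by $\max(w,q_r)$ in this ball gives a member of $\mathcal F$ that exceeds $w$ at $x_0$, which is impossible.
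\end{proof}

\begin{lemma}\label{push}
Let $z\in\A$ and $0\leqs h\in C_c^{1,1}(\R^n)$. Let $A_t(x)\in\Gamma$ be measurable in $(t,x)$, and assume that $D^2(z-th)\leqs A_t$ a.e.\ on $\{h>0\}$ for each $t\in[0,1]$. Then
\begin{align*}
E(z-h)\leqs J(z)+\int_0^1\!\!\int_{\{h>0\}}h\,S_k(A_t)\,dx\,dt.
\end{align*}
\end{lemma}

\begin{proof}
For $t\in\R$ put $\phi_t=z-th$, let $w_t$ be given by Lemma \ref{envelope} for $\phi_t$, and set
\begin{align*}
e(t)=E(\phi_t),\qquad m(t)=\int h\,S_k(D^2w_t)\,dx.
\end{align*}
If $v\in\A$ and $v\leqs\phi_\tau$, then \eqref{tangent} and Lemma \ref{envelope} yield
\begin{align*}
J(v)\geqs J(w_t)+\int(\phi_t-v)\,S_k(D^2w_t)\,dx\geqs e(t)+(\tau-t)\,m(t).
\end{align*}
Thus $e(\tau)\geqs e(t)+(\tau-t)m(t)$ for all $t$ and $\tau$. In other words, $m(t)$ is a subgradient of the convex function $e$ at $t$, and consequently
\begin{align*}
e(1)=e(0)+\int_0^1m(t)\,dt\leqs J(z)+\int_0^1m(t)\,dt.
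\end{align*}
It remains to check that $S_k(D^2w_t)\leqs S_k(A_t)$ a.e.\ on $\{h>0\}$. Where $w_t<\phi_t$, the left side vanishes. Where $w_t=\phi_t$, the function $\phi_t-w_t$ has a minimum, so $D^2w_t\leqs D^2\phi_t\leqs A_t$ a.e.\ there, and \eqref{mono} applies.
\end{proof}

Both applications of Lemma \ref{push} use the same smoothing of $t^+=\max(t,0)$. For $\delta>0$, let $\chi=\chi_\delta$ be a smooth convex function with $\chi(t)=0$ for $t\leqs\delta$ and $\chi(t)=t-2\delta$ for $t\geqs3\delta$. Then
\begin{align}
0\leqs\chi'\leqs1,\qquad (t-2\delta)^+\leqs\chi(t)\leqs t^+,\qquad \chi\leqs\delta\ \text{ wherever }\chi'\neq1.
\label{chi}
\end{align}

\section{Hessian Hardy-Sobolev Inequality}
From now on $n>2k$ and $-1\leqs s\leqs0$, so the weight $|x|^{2sk}$ is locally integrable and nonincreasing in $|x|$. With $\phi^-=\max(-\phi,0)$, we abbreviate
\begin{align*}
N(\phi)=\Vert\phi^-\Vert_{L^{k^*}(\R^n;|x|^{2sk})}.
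\end{align*}
We begin with radial functions.

\begin{lemma}\label{radial}
There is $T=T(n,k,s)>0$ such that
\begin{align*}
T\,N(v)^{k+1}\leqs(k+1)J(v)
\end{align*}
for every radial $v\in\A$ with $v\leqs\rho$. If $s>-1$, one can take $T=I_k(U)/N(U)^{k+1}$.
\end{lemma}

\begin{proof}
We use the inequalities of Hardy \cite[Theorem 327]{HLP} (for $q=p$) and Bliss \cite{Bliss} (for $q>p$). Let $q\geqs p>1$ and $\gamma=q/p-1$. Then
\begin{align}
\left(\int_0^\infty g^q\,\tau^{\gamma-q}\,d\tau\right)^{p/q}\leqs K_{p,q}\int_0^\infty(g')^p\,d\tau
\label{bliss}
\end{align}
for all nondecreasing, locally absolutely continuous $g$ on $[0,\infty)$ with $g(0)=0$. If $q>p$, the least constant $K_{p,q}$ is attained by $g=(\lambda+\tau^{-\gamma})^{-1/\gamma}$ for every $\lambda>0$.

Being subharmonic, $v=v(r)$ is nondecreasing. We may assume $v(0)<0$, so that $\{v<0\}$ is a ball $B_R$. By \eqref{mono}, $S_k((1-t)\Id+tD^2v)\geqs t^kS_k(D^2v)$ for $0\leqs t\leqs1$. Since $\rho-v\geqs v^-$, this gives
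\begin{align*}
(k+1)J(v)\geqs\int v^-S_k(D^2v)\,dx.
\end{align*}
The eigenvalues of $D^2v$ are $v'',v'/r,\ldots,v'/r$, whence
\begin{align}
S_k(D^2v)=c\,r^{1-n}\big(r^{n-k}(v')^k\big)',\qquad c=\frac1k\binom{n-1}{k-1}.
\label{Skrad}
\end{align}
Let $\omega_n=|\partial B_1|$, $a=(n-2k)/k$ and $\gamma=k^*/(k+1)-1=2(s+1)/a$. We integrate by parts and substitute $\tau=r^{-a}$, $g(\tau)=v^-(r)$, to find
\begin{equation}
\begin{gathered}
\int v^-S_k(D^2v)\,dx=c\,\omega_n\int_0^Rr^{n-k}(v')^{k+1}dr=c\,\omega_na^k\int_0^\infty(g')^{k+1}d\tau,\\
N(v)^{k^*}=\frac{\omega_n}{a}\int_0^\infty g^{k^*}\tau^{\gamma-k^*}d\tau.
\end{gathered}
\label{oneD}
\end{equation}
Now \eqref{bliss} with $p=k+1$ and $q=k^*$ proves the inequality, with $T$ determined by $K_{k+1,k^*}$.

If $s>-1$, then
\begin{align}
\mu(r):=r^{n-k}U'(r)^k=a^k\big(1+\lambda r^{-2(s+1)}\big)^{-\frac{n+2sk}{2(s+1)}}
\label{mu}
\end{align}
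increases from $0$ to $a^k$, while $U$ is bounded and tends to $0$ at infinity. The boundary terms therefore vanish, and \eqref{oneD} holds for $U$ with $R=\infty$. In this case $g=(\lambda+\tau^{-\gamma})^{-1/\gamma}$, so $T\,N(U)^{k+1}=I_k(U)$.
\end{proof}

Next, let $H$ be an open half-space containing the origin. Write $\bar x$ for the reflection of $x$ in $\partial H$, and $\bar\phi(x)=\phi(\bar x)$. The \emph{polarization} of $\phi$ is
\begin{align*}
\phi^H=\min(\phi,\bar\phi)\quad\text{in }H,\qquad \phi^H=\max(\phi,\bar\phi)\quad\text{in }\R^n\setminus H.
\end{align*}
Since $\rho<\bar\rho$ in $H$, we have $\rho^H=\rho$, and the polarization of an obstacle is an obstacle.

\begin{lemma}\label{polar}
Every obstacle $\phi$ satisfies $E(\phi^H)\leqs E(\phi)$.
\end{lemma}

\begin{proof}
If $v\in\A$ and $v\leqs\phi$, then $v^H\leqs\phi^H$ and so $E(\phi^H)\leqs E(v^H)$. It thus suffices to prove $E(v^H)\leqs J(v)$ for $v\in\A$. We pass from $v$ to $v^H$ by first raising $v$ outside $H$ and then lowering it inside $H$. The energy released by the first move will pay for the second.

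The function $d=v-\bar v$ vanishes on $\partial H$ and is negative in $H$ far from the origin. Hence $b=\chi(d)\mathbf 1_H$ is of class $C^{1,1}$ and has compact support in $H$, contained in a ball independent of $\delta$. Put
\begin{align*}
\theta=\chi'(d)\in[0,1],\qquad M_\tau=(1-\tau)D^2v+\tau D^2\bar v\in\Gamma\quad(0\leqs\tau\leqs1).
\end{align*}
By convexity of $\chi$, we have $D^2b\geqs\theta D^2d$ a.e.\ in $H$. For $0\leqs t\leqs1$ this gives
\begin{align}
D^2(\bar v+tb)\geqs M_{1-t\theta},\qquad D^2(v-tb)\leqs M_{t\theta}\qquad\text{a.e.\ in }H.
\label{two}
\end{align}

The function $v+t\bar b$ is the reflection of $\bar v+tb$. So the first inequality in \eqref{two}, with \eqref{mono}, shows that $z=v+\bar b$ belongs to $\A$. By \eqref{path} and the change of variables $x\mapsto\bar x$, it also gives
\begin{align*}
J(v)-J(z)=\int_0^1\!\!\int_Hb\,S_k\big(D^2(\bar v+tb)\big)\,dx\,dt\geqs\int_0^1\!\!\int_Hb\,S_k(M_{1-t\theta})\,dx\,dt.
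\end{align*}
Since $z=v$ in $H$, the second inequality in \eqref{two} allows us to apply Lemma \ref{push} with $h=b$ and $A_t=M_{t\theta}$. Therefore
\begin{align}
E(z-b)\leqs J(v)+\int_Hb\int_0^1\big[S_k(M_{t\theta})-S_k(M_{1-t\theta})\big]\,dt\,dx.
\label{cancel}
\end{align}
Where $\theta=1$, the inner integral is zero, by the substitution $t\mapsto1-t$. Elsewhere $b\leqs\delta$ by \eqref{chi}, and the inner integral is bounded in terms of $\Vert D^2v\Vert_{L^\infty}$. Thus the last term in \eqref{cancel} is $O(\delta)$. As $\delta\to0$, the obstacles $z-b$ converge uniformly to $v^H$, and they equal $\rho$ outside a fixed ball. The continuity of $E$ gives $E(v^H)\leqs J(v)$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.} Let $T$ be the constant of Lemma \ref{radial}. We treat obstacles first, then admissible functions, and finally the optimality of $T$.

\medskip
\noindent\textbf{Step 1.} We show that every locally Lipschitz obstacle $\phi_0\leqs\rho$ satisfies
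\begin{align}
T\,N(\phi_0)^{k+1}\leqs(k+1)E(\phi_0).
\label{obst}
\end{align}
Choose $R$ such that $\phi_0=\rho$ outside $B_R$, and let $L$ be the Lipschitz constant of $\min(\phi_0,R^2/2)$ on $\R^n$. Let $\mathcal K$ be the set of obstacles $\phi\leqs\rho$ that equal $\rho$ outside $B_R$ and satisfy
\begin{align*}
\min(\phi,R^2/2)\text{ is $L$-Lipschitz},\qquad E(\phi)\leqs E(\phi_0),\qquad N(\phi)\geqs N(\phi_0).
\end{align*}
This set contains $\phi_0$. It is compact for uniform convergence, by the Arzel\`a-Ascoli theorem and the continuity of $E$ and $N$.

The set $\mathcal K$ is also invariant under polarization. Indeed, $\phi^H$ is obtained from $\phi\in\mathcal K$ by exchanging the values at $x\in H$ and $\bar x$ whenever $\phi(x)>\phi(\bar x)$. For such a pair, $\phi(\bar x)<\rho(x)<\rho(\bar x)$, so both points lie in $B_R$. Hence $\phi^H=\rho$ outside $B_R$, and $\phi^H\leqs\rho^H=\rho$ everywhere. Each exchange moves the larger value of $\phi^-$ to the point nearer the origin, so $N(\phi^H)\geqs N(\phi)$. Polarization commutes with truncation. It preserves $L$-Lipschitz functions, because the minimum and maximum defining it are $L$-Lipschitz and agree on $\partial H$. Finally, $E(\phi^H)\leqs E(\phi)$ by Lemma \ref{polar}.

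Let $\phi$ maximize $\int_{B_R}\rho\,\phi\,dx$ over $\mathcal K$. For every $H$,
\begin{align*}
0\geqs\int_{B_R}\rho\,(\phi^H-\phi)\,dx=\int_H(\bar\rho-\rho)(\phi-\bar\phi)^+\,dx,
\end{align*}
which forces $\phi\leqs\bar\phi$ in $H$. If $|x|<|y|$, we may take for $\partial H$ the perpendicular bisector of $x$ and $y$, and obtain $\phi(x)\leqs\phi(y)$. By continuity, $\phi$ is radial.

Now let $v\in\A$ with $v\leqs\phi$, and let $w$ be the average of $v\circ Q$ over $Q\in O(n)$. Then $w\in\A$ is radial and $w\leqs\phi\leqs\rho$. Since $J(v\circ Q)=J(v)$, averaging \eqref{tangent} for the pairs $v\circ Q$, $w$ gives $J(w)\leqs J(v)$. By Lemma \ref{radial},
\begin{align*}
T\,N(\phi_0)^{k+1}\leqs T\,N(w)^{k+1}\leqs(k+1)J(w)\leqs(k+1)J(v).
\end{align*}
Taking the infimum over $v$ and using $E(\phi)\leqs E(\phi_0)$, we get \eqref{obst}.

\medskip
\noindent\textbf{Step 2.} Let $u\in\Phi_0^k(\Omega)$. The function $h=\chi(-u)$, extended by zero, belongs to $C_c^2(\R^n)$. In $\Omega$ it satisfies $-D^2h\leqs\theta D^2u$, where $\theta=\chi'(-u)\in[0,1]$. For $\Lambda>0$, apply \eqref{obst} to $\rho-\Lambda h$, and estimate $E(\rho-\Lambda h)$ by Lemma \ref{push} with $z=\rho$ and $A_t=\Id+t\Lambda\theta D^2u$. Since $J(\rho)=0$, division by $\Lambda^{k+1}$ gives
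\begin{align*}
T\,N(\Lambda^{-1}\rho-h)^{k+1}\leqs(k+1)\int_0^1\!\!\int_\Omega h\,S_k(\Lambda^{-1}\Id+t\theta D^2u)\,dx\,dt.
\end{align*}
On both sides the integration in $x$ is confined to the compact support of $h$. Letting $\Lambda\to\infty$, we obtain
\begin{align*}
T\,N(-h)^{k+1}\leqs\int_\Omega h\,\theta^kS_k(D^2u)\,dx\leqs I_k(u).
\end{align*}
As $\delta\to0$ we have $h\to|u|$ in $\Omega$, and Fatou's lemma yields \eqref{HS} with $C=T^{-1/(k+1)}$.

\medskip
\noindent\textbf{Step 3.} Let $-1<s\leqs0$. By Lemma \ref{radial}, the function \eqref{U} gives equality in \eqref{HS} with this $C$. To see that no smaller constant works for smooth functions, put
\begin{align*}
r_\varepsilon=(r^2+\varepsilon^2)^{1/2},\qquad U_\varepsilon(r)=U(r_\varepsilon).
\end{align*}
By \eqref{mu}, the function $r^{n-k}(U_\varepsilon')^k=(r/r_\varepsilon)^n\mu(r_\varepsilon)$ has positive derivative for $r>0$. Hence $S_k(D^2U_\varepsilon)>0$ there, by \eqref{Skrad}. Since $U_\varepsilon'>0$, the quantity $S_j(D^2U_\varepsilon)$ has the sign of $U_\varepsilon''+\frac{n-j}{j}U_\varepsilon'/r$, so it is positive for all $j\leqs k$. At the origin, $D^2U_\varepsilon$ is a positive multiple of $\Id$. Thus $U_\varepsilon$ is a smooth member of $\Phi_0^k(\R^n)$ with $\lambda(D^2U_\varepsilon)\in\Gamma_k$. Moreover,
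\begin{align*}
I_k(U_\varepsilon)=c\,\omega_n\int_0^\infty\Big(\frac r{r_\varepsilon}\Big)^n\mu(r_\varepsilon)\,U_\varepsilon'(r)\,dr
\leqs c\,\omega_n\int_0^\infty\mu\,U'\,dr=I_k(U),
\end{align*}
and $N(U_\varepsilon)\to N(U)$ as $\varepsilon\to0$ by monotone convergence. So $C$ is the best constant. \hfill$\square$

\end{document}
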